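\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts}

\newcommand{\CO}{{\mathcal O}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the complete integrability of the discrete Nahm equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Murray and Singer proved that the discrete Nahm equations preserve a
curve in $\IP_1\times\IP_1$ and translate a line-bundle on it by $\CO(1,-1)$ at
each step. We give a short proof of this theorem and of its converse. Up to
constant invertible factors, the spectral matrices at adjacent sites are
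$\eta+XY$ and $\eta+YX$, where $X$ is linear in one spectral parameter and $Y$ in
the other. Both the conservation of the curve and the motion of the line-bundle
can be read off from this form.

\vspace{12pt}
\noindent AMS classification numbers 39A36, 14H70
\end{abstract}

\section{Introduction}

The discrete Nahm (DN) equations are the matrix difference equations by which
Braam and Austin \cite{BA} described hyperbolic monopoles of half-integral mass.
Murray and Singer \cite{MS} integrated them. They attached to each solution an
algebraic curve and a line-bundle, showed that the evolution is a translation of
the Jacobian, and recovered the solution from these data.

Our aim is a simpler proof of their results. We shall see that a step of the
evolution interchanges the two factors of a matrix product. The curve is then
constant because $XY$ and $YX$ have the same characteristic polynomial, and the
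two line-bundles are compared by writing one quotient sheaf in two ways. For the
converse it is enough to construct the matrices at a single site, since the
equations themselves supply the rest.

The proofs use only linear algebra, the cohomology of line-bundles on
$\IP_1\times\IP_1$, and Riemann--Roch for curves. No result of \cite{MS} is
assumed, and no knowledge of monopoles is needed.

\subsection{Discrete Nahm equations}

We use the complex form of the system given in \cite{MS}. Fix $k\geq1$ and an
interval $Z$ of integers, finite or infinite. At each $r\in Z$ there is a
$k$-dimensional complex vector space $V_r$ with a {\em triple} $(A_r,B_r,D_r)$ of
endomorphisms. Adjacent sites are joined by maps $P^+_r:V_r\to V_{r+1}$ and
$P^-_{r+1}:V_{r+1}\to V_r$. The DN equations on $[r,r+1]$ are
\begin{gather}
P^-_{r+1}A_{r+1}=A_rP^-_{r+1},\qquad P^+_rD_r=D_{r+1}P^+_r, \label{dn1}\\
B_r=P^-_{r+1}P^+_r+A_rD_r,\qquad B_{r+1}=P^+_rP^-_{r+1}+D_{r+1}A_{r+1}.
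\label{dn2}
\end{gather}
A {\em solution on $Z$} satisfies them whenever $r,r+1\in Z$. A gauge
transformation is a family of isomorphisms $g_r:V_r\to V'_r$; it conjugates the
triples and replaces $P^\pm_r$ by $g_{r\pm1}P^\pm_rg_r^{-1}$. In the system of
Braam and Austin the maps $P^\pm$ are invertible by definition. We shall mention
this hypothesis whenever it is used.

\subsection{Statement of results}

Let $Q=\IP_1\times\IP_1$, with coordinates $\eta=w_0/w_1$ and $\zeta=z_0/z_1$,
and put $L=\CO(1,-1)$. A triple $(A,B,D)$ on $V$ gives the map
\begin{equation}\label{M}
M=w_0z_0\,A+w_0z_1\,B+w_1z_0+w_1z_1\,D\;:\;V\otimes\CO(-1,-1)\to V\otimes\CO,
\end{equation}
which is $\eta\zeta A+\eta B+\zeta+D$ in affine coordinates. At the point
$o=\{w_0=z_1=0\}$ it is a non-zero multiple of the identity. Hence $\det M$
defines a divisor $S$ of bidegree $(k,k)$, the {\em spectral curve}, which misses
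$o$. The {\em spectral data} of the triple are $S$ and the sheaf $\CL=\coker M$.
For the triple at site $r$ we write $M_r$, $S_r$ and $\CL_r$. Smoothness of $S$
always refers to the divisor, so it excludes multiple components.

A sheaf is {\em acyclic} if all its cohomology vanishes. As in \cite{MS}, a
line-bundle $\CL$ on a smooth curve of bidegree $(k,k)$ is {\em regular} if
$\CL(-1,0)$ and $\CL(0,-1)$ are acyclic. For regular $\CL$, let $Z(\CL)$ be the
largest interval of integers containing $0$ on which every $\CL\otimes L^r$ is
regular.

We prove the following three results, which are Theorems 1.1--1.3 of \cite{MS}.

\begin{theorem}\label{th1}
Consider a solution of the DN equations on $Z$. Suppose either that the maps
$P^\pm$ are invertible or that some $S_r$ is smooth. Then for all $r,r'\in Z$,
$$
S_{r'}=S_r\qquad\mbox{and}\qquad \CL_{r'}\cong\CL_r\otimes L^{r'-r}.
$$
If the curve is smooth, each $\CL_r$ is a regular line-bundle on it.
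\end{theorem}

For invertible $P^\pm$ the curve may be singular, reducible or non-reduced. One of
the two hypotheses is needed, since for $P^\pm=0$ the equations do not relate the
triples at different sites.

\begin{theorem}\label{th2}
Let $S\subset Q$ be a smooth curve of bidegree $(k,k)$, with coordinates chosen so
that $o\notin S$, and let $\CL$ be a regular line-bundle on $S$. These data
canonically determine a solution on $Z(\CL)$ with $S_r=S$ and
$\CL_r\cong\CL\otimes L^r$. Every solution with spectral data $(S,\CL)$ at $0$ is
gauge-equivalent to a restriction of this one.
\end{theorem}

The choice of coordinates is forced by (\ref{M}), and is also made in
\cite[\S3.1]{MS}.

\begin{theorem}\label{th3}
Let $(a,b,d)$ be a triple with smooth spectral curve and spectral data $(S,\CL)$.
There is a solution on $Z(\CL)$ whose triple at $0$ is $(a,b,d)$. Every solution
whose triple at $0$ is conjugate to $(a,b,d)$ is gauge-equivalent to a restriction
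of this one. In particular, the maximal interval of existence is $\{0\}$ if and
only if neither $\CL\otimes L$ nor $\CL\otimes L^{-1}$ is regular.
\end{theorem}

Single triples are treated in \S\ref{kine} and the evolution in \S\ref{motion}.
The heart of the paper is Proposition~\ref{step}, whose proof does not depend on
\S\ref{kine}.

\subsection{Relation to earlier work}

The proof of Theorem~\ref{th1} in \cite{MS} starts from Ward's Lax pair \cite{W}.
It finds the curve by studying common eigensections over the lattice, and compares
the line-bundles by a second calculation with dual eigenvectors. For
Theorem~\ref{th2}, the triples and the maps $P^\pm$ are built from the cohomology
of an auxiliary bundle of rank three, and the DN equations are then verified
through identities between sections on $S$. Below, one factorization replaces both
eigenvector arguments. The auxiliary bundle is not needed, and the solution
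satisfies the equations by construction.

Several of the ingredients are known. Interchanging the factors of a matrix
polynomial is the method of Moser and Veselov \cite{MV}, and Murray and Singer
themselves suggested a comparison with it. Bielawski and Schwachh\"ofer describe
sheaves on $Q$ as quotients of a trivial bundle by two subbundles, one pulled back
from each factor. They divide out the subbundles in either order in
\cite[\S5]{BS1}, where they also prove a rank criterion akin to
Lemma~\ref{obstruct}, and a determinant of the shape $\det(\eta+XY)$ occurs in
\cite[\S3]{BS2}. The correspondence between triples and regular line-bundles is
due to Murray and Singer, and belongs to the classical theory of determinantal
representations \cite{B}. Our Lemma~\ref{basic} is standard in that theory, and we
obtain the inverse construction from the base-point-free pencil trick. What we add
is the identification (\ref{swap}) of the DN step with an interchange of factors,
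and the deduction of the three theorems from it.

\section{Triples and their spectral data}
\label{kine}

\subsection{Notation and standard facts}

Sheaves on a curve in $Q$ are regarded as sheaves on $Q$. A {\em generator} is a
fibre of one of the projections $Q\to\IP_1$. We use the following facts; see
\cite[Chapters III and IV]{H}.

The cohomology of $\CO(m,n)$ is the tensor product of that of $\CO(m)$ and
$\CO(n)$ on $\IP_1$. In particular $\CO(m,n)$ is acyclic if $m=-1$ or $n=-1$. The
space $H^1(\IP_1,\CO(-n))$ has the basis $z_0^{-i}z_1^{-j}$ with $i,j\geq1$ and
$i+j=n$. A form acts on it by multiplication, monomials with a non-negative
exponent being discarded.

A curve of bidegree $(k,k)$ is ample, hence connected. If it is smooth, it is
therefore irreducible and contains no generator, and it meets each generator in a
divisor of degree $k$. By Riemann--Roch, all regular line-bundles on it have the
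same degree.

\subsection{From a triple to a line-bundle}

Since $\det M\neq0$, every triple gives an exact sequence
\begin{equation}\label{res}
0\to V\otimes\CO(-1,-1)\xrightarrow{\;M\;}V\otimes\CO\to\CL\to0.
\end{equation}

\begin{lemma}\label{basic}
If the spectral curve $S$ of a triple is smooth, then $\CL$ is a regular
line-bundle on $S$. Two triples with isomorphic sheaves $\CL$ are conjugate.
\end{lemma}

\begin{proof}
Let $M$ have corank $c\geq1$ at $x\in S$. Row and column operations over the local
ring at $x$ bring $M$ to the form ${\rm diag}(1_{k-c},N)$ with $N(x)=0$. So
$\det M$ vanishes to order at least $c$, and smoothness gives $c=1$. Then $N$ is a
local equation of $S$, and $\CL\cong\CO_S$ near $x$. After twisting (\ref{res}) by
$\CO(-1,0)$ or $\CO(0,-1)$, the first two terms are acyclic. Hence $\CL$ is
regular.

The sequence (\ref{res}) identifies $V$ with $H^0(\CL)$, and its second map with
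evaluation. An isomorphism $\CL\to\CL'$ thus induces an isomorphism $g:V\to V'$
which carries $\im M$ to $\im M'$. This means that $gM=M'h$ for a map
$h:V\otimes\CO(-1,-1)\to V'\otimes\CO(-1,-1)$, necessarily constant. The
coefficient of $w_1z_0$ gives $h=g$.
\end{proof}

The next lemma will tell us when the evolution can be continued.

\begin{lemma}\label{obstruct}
Let $S$ be smooth. Then $\CL\otimes L$ is regular if and only if $B-AD$ is
invertible, and $\CL\otimes L^{-1}$ is regular if and only if $B-DA$ is
invertible.
\end{lemma}

\begin{proof}
As $(\CL\otimes L)(-1,0)=\CL(0,-1)$ is acyclic, $\CL\otimes L$ is regular exactly
when $\CL(1,-2)$ is acyclic. Twist (\ref{res}) by $\CO(1,-2)$. The first two terms
have cohomology only in degree one, so the condition is that $M$ induce an
isomorphism $V\otimes H^1(\CO(0,-3))\to V\otimes H^1(\CO(1,-2))$. The induced map
is
$$
\frac{x}{z_0^2z_1}+\frac{y}{z_0z_1^2}\;\longmapsto\;
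\frac{w_0(Ax+By)+w_1(x+Dy)}{z_0z_1}\qquad(x,y\in V).
$$
Its source and target have dimension $2k$, and its kernel is given by $x=-Dy$ and
$(B-AD)y=0$. This proves the first claim. For the second we twist by $\CO(-2,1)$.
The map is now $(x,y)\mapsto(Ax+y,\,Bx+Dy)$, with kernel $y=-Ax$, $(B-DA)x=0$.
\end{proof}

\subsection{From a line-bundle to a triple}

\begin{proposition}\label{exist}
Let $S$ be a smooth curve of bidegree $(k,k)$ which misses $o$, and let $\CL$ be a
regular line-bundle on $S$. There is a canonical triple on $V=H^0(S,\CL)$ with
spectral data $(S,\CL)$.
\end{proposition}

\begin{proof}
Since $\CL(0,-1)$ is acyclic, restriction to the divisor $S\cap\{z_1=0\}$ shows
that $\dim V=k$.

If sections $s,s'$ of line-bundles $E,E'$ on $S$ have no common zero, then for any
line-bundle $\CF$ there is an exact sequence
$$
0\to\CF\xrightarrow{(s,\,-s')}(\CF\otimes E)\oplus(\CF\otimes E')
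\xrightarrow{(s',\,s)}\CF\otimes E\otimes E'\to0 .
$$
When $\CF$ is acyclic, the last map is an isomorphism on sections. Apply this to
$z_0,z_1$ with $\CF=\CL(0,-1)$, and to $w_0,z_1$ with $\CF=\CL(-1,0)$; the second
pair has no common zero because $o\notin S$. Writing $U=H^0(S,\CL(-1,1))$, we get
$$
H^0(S,\CL(0,1))=z_0V\oplus z_1V=w_0U\oplus z_1V .
$$
So for $v\in V$ the equations
$$
z_0v=w_0u-z_1Dv,\qquad -w_1u=z_0Av+z_1Bv
$$
determine first $u\in U$ and $Dv\in V$, and then $Av,Bv\in V$, all linearly in
$v$. Eliminating $u$ gives
$$
w_0z_0\,Av+w_0z_1\,Bv+w_1z_0\,v+w_1z_1\,Dv=0\quad\mbox{in }H^0(S,\CL(1,1)).
$$
Thus the evaluation map $V\otimes\CO\to\CL$ factors through a non-zero map
$\phi:\coker M\to\CL$, where $M$ is the matrix (\ref{M}) of $(A,B,D)$.

The image of $\phi$ is supported on the whole of $S$, so $\det M$ vanishes on $S$.
The bidegrees agree, so $S$ is the spectral curve. By Lemma~\ref{basic}, $\coker M$
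is a regular line-bundle on $S$, and so has the same degree as $\CL$. A non-zero
map between line-bundles of equal degree is an isomorphism.
\end{proof}

\section{The evolution as a translation of the Jacobian}
\label{motion}

\subsection{From a solution to its spectral data}

We work on one link, say $[0,1]$, and drop the subscripts from $P^+_0$ and
$P^-_1$. Put
$$
\alpha_r=w_1+w_0A_r,\qquad \delta_r=z_0+z_1D_r,\qquad t=w_0z_1 .
$$
Then (\ref{dn1}) and (\ref{dn2}) read
\begin{gather}
\alpha_0P^-=P^-\alpha_1,\qquad P^+\delta_0=\delta_1P^+,\label{link1}\\
M_0=\alpha_0\delta_0+tP^-P^+,\qquad M_1=\delta_1\alpha_1+tP^+P^-.\label{link2}
\end{gather}

\begin{proposition}\label{step}
If $P^\pm$ are invertible, then $\det M_1=\det M_0$ and
$\CL_1\cong\CL_0\otimes L$.
\end{proposition}

\begin{proof}
Choose bases of $V_0$ and $V_1$. By (\ref{link1}) we may define
$$
X=(P^-)^{-1}\alpha_0=\alpha_1(P^-)^{-1},\qquad
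Y=\delta_0(P^+)^{-1}=(P^+)^{-1}\delta_1,
$$
and (\ref{link2}) becomes
\begin{equation}\label{swap}
M_0=P^-(t+XY)P^+,\qquad M_1=P^+(t+YX)P^-.
\end{equation}
Since $XY$ and $YX$ have the same characteristic polynomial, $\det M_0=\det M_1$.

Now consider the complexes
\begin{gather*}
0\to\CO(-1,0)^k\xrightarrow{\;i=\binom{w_0}{X}\;}\CO^{2k}
\xrightarrow{\;p=(X,\,-w_0)\;}\CO(1,0)^k\to0,\\
0\to\CO(0,-1)^k\xrightarrow{\;j=\binom{Y}{-z_1}\;}\CO^{2k}
\xrightarrow{\;q=(z_1,\,Y)\;}\CO(0,1)^k\to0.
\end{gather*}
The matrix $X$ is invertible where $w_0=0$, and $Y$ is invertible where $z_1=0$.
So all four maps have rank $k$ at every point, and both complexes are exact. Also
$pj=t+XY$ and $qi=t+YX$. Dividing $\CO^{2k}$ by $\im i$ and $\im j$, in one order
and then in the other, we obtain
$$
\CL_0(1,0)\cong\coker(pj)\cong\CO^{2k}/(\im i+\im j)\cong\coker(qi)
\cong\CL_1(0,1).
$$
Tensoring with $\CO(0,-1)$ finishes the proof.
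\end{proof}

For a smooth curve the hypothesis of the proposition holds automatically.

\begin{lemma}\label{invert}
If $S_0$ or $S_1$ is smooth, then $P^+$ and $P^-$ are invertible.
\end{lemma}

\begin{proof}
Let $S_0$ be smooth, so that it contains no generator. By (\ref{dn1}), $D_0$
preserves $\ker P^+$. If this kernel is non-zero, it contains an eigenvector $v$
of $D_0$, with eigenvalue $\lambda$ say. Then (\ref{link2}) gives
$M_0v=(z_0+\lambda z_1)\alpha_0v$, and $S_0$ contains a generator, which is
impossible. Likewise $A_0$ preserves $\im P^-$. If $P^-$ is not onto, there is a
covector $f\neq0$ with $fP^-=0$ and $fA_0=\mu f$. Then
$fM_0=(w_1+\mu w_0)f\delta_0$, and we have the same contradiction.

If $S_1$ is smooth, apply this argument to $M_1$, using that $A_1$ preserves
$\ker P^-$ and $D_1$ preserves $\im P^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
If the $P^\pm$ are invertible, apply Proposition~\ref{step} to each link. If some
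$S_r$ is smooth, Lemma~\ref{invert} allows us to apply it to the links at $r$. The
neighbouring curves then equal $S_r$, and we continue in both directions. The last
assertion is Lemma~\ref{basic}.
\end{proof}

\subsection{From spectral data to a solution}

\begin{proof}[Proof of Theorem~\ref{th3}]
Take every $V_r$ to be the space on which $(a,b,d)$ acts. If $P^+_r=1$ and
$P^-_{r+1}=\Delta$ is invertible, the DN equations on $[r,r+1]$ say
\begin{equation}\label{rec}
\begin{gathered}
D_{r+1}=D_r,\qquad A_{r+1}=\Delta^{-1}A_r\Delta,\\
B_r-A_rD_r=\Delta=B_{r+1}-D_{r+1}A_{r+1}.
\end{gathered}
\end{equation}
Given the triple at $r$, these can be solved for $\Delta$ and the triple at $r+1$
exactly when $B_r-A_rD_r$ is invertible. Given the triple at $r+1$, they can be
solved backwards exactly when $B_{r+1}-D_{r+1}A_{r+1}$ is invertible. In each case
the solution is unique.

Start with $(a,b,d)$ at $0$ and iterate in both directions for as long as
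possible. By Theorem~\ref{th1}, the spectral data at any site $r$ which is reached
are $(S,\CL\otimes L^r)$. By Lemma~\ref{obstruct}, the step from $r$ to $r\pm1$ is
possible exactly when $\CL\otimes L^{r\pm1}$ is regular. The interval obtained is
therefore $Z(\CL)$.

Now take any solution whose triple at $0$ is conjugate to $(a,b,d)$. Its maps
$P^\pm$ are invertible, by Theorem~\ref{th1} and Lemma~\ref{invert}. Choose $g_0$
to make the triple at $0$ equal to $(a,b,d)$, and define the other $g_r$ by
$g_{r+1}P^+_r=g_r$. In this gauge $P^+=1$, so the solution obeys (\ref{rec}) and
is a restriction of the one just constructed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Apply the recursion (\ref{rec}) to the triple of Proposition~\ref{exist}. No
choices are involved. By Theorems~\ref{th3} and \ref{th1}, the result is a solution
on $Z(\CL)$ with spectral data $(S,\CL\otimes L^r)$ at $r$. Uniqueness follows
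from Lemma~\ref{basic} and Theorem~\ref{th3}.
\end{proof}

\section{The boundary condition for monopoles}

The solutions which Braam and Austin obtain from monopoles have $B-DA$ of rank one
at the first site. This condition fixes the line-bundle. The argument uses the
factorization in \cite[\S4.2]{MS}, and is not needed for
Theorems~\ref{th1}--\ref{th3}.

\begin{proposition}\label{bdry}
Suppose a solution on $\{1,\ldots,m\}$ has smooth spectral curve $S$, and that
$B_1-D_1A_1$ has rank one. Then $\CL_r\cong L^r(k-1,0)|_S$ for $1\leq r\leq m$, and
$H^0(S,L^r(k-2,0))=0$ for $1\leq r\leq m+1$.
\end{proposition}

\begin{proof}
Write $B_1-D_1A_1=uv$, with $u$ a column and $v$ a row. Then $M_1=qi$, where
$$
i=\binom{w_0v}{\alpha_1}:\CO(-1,0)^k\to\CO^{k+1},\qquad
q=(z_1u,\,\delta_1):\CO^{k+1}\to\CO(0,1)^k .
$$
Each map depends on only one factor of $Q$. Neither can drop rank, because $S$
contains no generator. So $\coker i$ is a line-bundle, which is $\CO(k,0)$ by
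taking determinants, and $q$ maps it onto $\coker(qi)=\CL_1(0,1)$. A surjection
between line-bundles on $S$ is an isomorphism, so
$\CL_1\cong\CO_S(k,-1)=L(k-1,0)|_S$. Theorem~\ref{th1} gives the other $\CL_r$.
The vanishing expresses their regularity.
\end{proof}

For a monopole of mass $p$ one has $m=2p$. Murray and Singer record in
\cite[\S1.4]{MS} that the spectral curve of the Braam--Austin solution is the
spectral curve of the monopole. We do not reprove this identification. Granted it,
Proposition~\ref{bdry} and Theorem~\ref{th2} recover their Theorem 1.4, together
with the vanishing theorem which they deduce from instanton theory.

\section{Concluding remarks}

Ward's Lax pair can still be seen in the proof of Proposition~\ref{step}. The
block matrix with rows $p$ and $q$ satisfies
$$
\begin{pmatrix}P^-&0\\0&P^+\end{pmatrix}
\begin{pmatrix}X&-w_0\\z_1&Y\end{pmatrix}
=\begin{pmatrix}\alpha_0&-w_0P^-\\z_1P^+&\delta_1\end{pmatrix},
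$$
and up to signs the right-hand side is the matrix of the dual Lax equations of
\cite[\S3.2]{MS} on a single link. Its cokernel is the sheaf
$\CL_0(1,0)\cong\CL_1(0,1)$. This explains the step $L=\CO(1,-1)$: the link
carries one sheaf, and its two ends see that sheaf twisted along the two different
rulings of $Q$.

\begin{thebibliography}{9}

\bibitem{B} A. Beauville, Determinantal hypersurfaces,
{\em Michigan Math. J.} {\bf 48} (2000), 39--64.

\bibitem{BS1} R. Bielawski and L. Schwachh\"ofer, Sheaves on
$\IP^1\times\IP^1$, bigraded resolutions, and coadjoint orbits of loop groups,
arXiv:1106.5049.

\bibitem{BS2} R. Bielawski and L. Schwachh\"ofer, Pluricomplex geometry and
hyperbolic monopoles, arXiv:1104.2270.

\bibitem{BA} P. J. Braam and D. M. Austin, Boundary values of hyperbolic
monopoles, {\em Nonlinearity} {\bf 3} (1990), 809--823.

\bibitem{H} R. Hartshorne, {\em Algebraic Geometry}, Springer, 1977.

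\bibitem{MV} J. Moser and A. P. Veselov, Discrete versions of some classical
integrable systems and factorization of matrix polynomials,
{\em Commun. Math. Phys.} {\bf 139} (1991), 217--243.

\bibitem{MS} M. K. Murray and M. A. Singer, On the complete integrability of the
discrete Nahm equations, {\em Commun. Math. Phys.} {\bf 210} (2000), 497--519.
Section and theorem numbers refer to arXiv:math-ph/9903017.

\bibitem{W} R. S. Ward, Two integrable systems related to hyperbolic monopoles,
{\em Asian J. Math.} {\bf 3} (1999), 325--332.

\end{thebibliography}

\end{document}
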